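\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\vote}{\mathsf{vote}}
\newtheorem{pr}{Problem}
\newtheorem{new-claim}{Claim}
\begin{document}
\title{A short proof of the stable--dominant dichotomy for popular matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a bipartite graph with strict preferences, the stable matchings and the dominant matchings are two subclasses of the popular matchings. Cseh, Faenza, Kavitha, and Powers proved that one can test in $O(m^2)$ time whether all popular matchings are stable, where $m$ is the number of edges, whereas testing whether all of them are dominant is co-NP-complete. We give a short, self-contained proof of both statements. The first comes from truncating preference lists according to a dual certificate and taking an arbitrary stable matching of what remains. The second comes from a reduction with a single gadget, whose popular matchings can be analyzed directly. As a supplement, we lower the running time to $O(nm)$, where $n$ is the number of vertices.
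\end{abstract}

\section{Introduction}

Let $G=(A\cup B,E)$ be a bipartite graph with $m$ edges and $n$ vertices, none of them isolated. Each vertex orders its incident edges strictly and regards being unmatched as the worst outcome. We call $G$ a \emph{marriage instance}, and the vertices in $A$ and $B$ \emph{men} and \emph{women}. An edge \emph{blocks} a matching if both of its ends prefer it to what the matching gives them. A matching that no edge blocks is \emph{stable}~\cite{GS62}.

G\"ardenfors~\cite{Gar75} weakened stability by letting the vertices vote. For matchings $M$ and $N$, let $\Delta(M,N)$ be the number of vertices that are better off in $M$ minus the number that are better off in $N$.

\begin{definition}
A matching $M$ is \emph{popular} if no matching $N$ has $\Delta(N,M)>0$.
\end{definition}

\begin{definition}
A popular matching $M$ is \emph{dominant} if no matching $N$ with $|N|>|M|$ has $\Delta(N,M)\ge 0$.
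\end{definition}

Both stable and dominant matchings always exist. Among the popular matchings, the former have the smallest size and the latter the largest~\cite{HK13}.

\subsection{The problems, results, and techniques}

When does one of these two classes contain all popular matchings? Our subject is the following answer, due to Cseh, Faenza, Kavitha, and Powers.

\begin{theorem}[\cite{CFKP}]\label{thm:main}
Let the input be a marriage instance $G$.
\begin{enumerate}
\item[(a)] In $O(m^2)$ time one can find an unstable popular matching of $G$ or conclude that all popular matchings of $G$ are stable.
\item[(b)] Deciding whether all popular matchings of $G$ are dominant is co-NP-complete.
\end{enumerate}
\end{theorem}

The proof in~\cite{CFKP} splits a popular matching into two parts. It converts one part to get a dominant matching, for~(a), and the other to get a stable matching, for~(b). Each conversion runs the Gale--Shapley algorithm from a prescribed starting matching and is verified by a case analysis of the edges between the parts. The proof also relies on characterizations of dominant matchings, and its reduction rewrites the formula and treats positive and negative literals differently.

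Our proof needs neither conversion and no characterization of dominant matchings.
\begin{itemize}
\item For~(a), we cut the preference lists of a doubled graph at points read off a dual certificate. One inequality shows that \emph{any} stable matching of the truncated graph retains the blocking edges we care about (Lemma~\ref{lem:truncate}).
\item For~(b), we use the formula as it is and build the instance from copies of one 4-cycle. A comparison with one stable matching determines the shape of every popular matching, and a dual certificate yields the satisfying assignment.
\end{itemize}
Apart from the NP-hardness of 3SAT, we assume only LP duality for bipartite matching and the existence of stable matchings. We also obtain an $O(nm)$ algorithm for~(a); improving on $O(m^2)$ was posed as an open problem in~\cite{CFKP}.

\subsection{Background and related results}

Part~(a) first appeared in the arXiv version of a paper by Cseh and Kavitha~\cite{CK18}, which is also the source of the two conversions. The dual certificates come from~\cite{KMN11,Kav16}. The doubled graph and Lemma~\ref{lem:project} go back to Kavitha's two-level algorithm~\cite{Kav14} and to~\cite{CK18,FKPZ19}. Stable matchings with forbidden edges, the subject of Lemma~\ref{lem:forbid}, were treated in~\cite{DFFS03,FIM07}. We include proofs of these known tools. The truncated lists in Lemma~\ref{lem:truncate} resemble the reduced lists in Irving's roommates algorithm~\cite{Irv85}.

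Our reduction is a streamlined descendant of the one in~\cite{CFKP}. From there we take the two-state 4-cycles, the augmenting path that must cross all clauses, the consistency edges that can only lead this path backwards, and the exclusion of edges by comparison with a stable matching. Parity arguments on dual certificates appear there and in~\cite{FKPZ19}. Separate cycles for the two values of a variable were used by Schlotter and Cseh~\cite{SC22} for a different problem. We do not revisit the results of~\cite{CFKP} on matchings that are both stable and dominant, on min-size popular matchings, or on non-bipartite graphs.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} sets up the tools. Sections~\ref{sec:unstable} and~\ref{sec:nondominant} prove parts~(a) and~(b), independently of each other. Section~\ref{sec:faster}, which is not needed for Theorem~\ref{thm:main}, gives the faster algorithm.

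\section{Preliminaries}\label{sec:prelim}

We write $V(M)$ for the set of vertices matched in $M$. Every bipartite graph with strict preferences has a stable matching~\cite{GS62}; parallel edges make no difference to the proof.

\medskip
\noindent\textbf{1) Votes and weights.}
Fix a matching $M$. For an edge $e$ at a vertex $u$, let $\vote_u(e)$ be $0$ if $e\in M$, be $1$ if $u$ prefers $e$ to its situation in $M$, and be $-1$ otherwise. The \emph{weight} of $e=uv$ is
\[\wt_M(e)=\vote_u(e)+\vote_v(e)\in\{0,\pm2\}.\]
Thus $e$ blocks $M$ exactly when its weight is $2$. Counting votes gives, for every matching $N$,
\begin{equation}\label{eq:delta}
\Delta(N,M)=\sum_{e\in N}\wt_M(e)-|V(M)\setminus V(N)|.
\end{equation}
In particular, stable matchings are popular.

\medskip
\noindent\textbf{2) Witnesses.}
A \emph{witness} of $M$ is a vector $\alpha\in\{0,\pm1\}^{A\cup B}$ with
\begin{equation}\label{eq:witness}
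\alpha_u+\alpha_v\ge\wt_M(uv)\qquad\text{for all }uv\in E,
\end{equation}
such that $\alpha_u+\alpha_v=0$ for $uv\in M$ and $\alpha_u=0$ for $u\notin V(M)$.

\begin{theorem}[\cite{KMN11,Kav16}]\label{thm:witness}
A matching $M$ is popular if and only if it has a witness. If $\alpha$ is a witness of $M$ and $\Delta(N,M)\ge0$, then \eqref{eq:witness} is tight on every edge of $N$.
\end{theorem}

\begin{proof}
Given a witness, \eqref{eq:delta}, \eqref{eq:witness}, and $\alpha\ge-1$ yield $\Delta(N,M)\le\sum_{u\in V(N)\cup V(M)}\alpha_u=0$. Equality forces tightness on $N$.

Conversely, add a loop at each vertex $u$, of weight $-1$ if $u\in V(M)$ and $0$ otherwise, and use loops to complete every matching to a perfect one. By~\eqref{eq:delta}, a popular $M$ is then a perfect matching of maximum weight. The constraint matrix is totally unimodular, so the dual LP has an integral optimum $\alpha$. It satisfies \eqref{eq:witness} and $\alpha\ge-1$. Complementary slackness with $M$ gives the required equalities, and these imply $\alpha\le1$. \qed
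\end{proof}

\noindent\textbf{3) The doubled graph.}
Form $G'$ by replacing each edge $uv$ of $G$ with two parallel \emph{copies}. One has \emph{sign} $+1$ at $u$ and $-1$ at $v$, and the other has the opposite signs. A vertex prefers all copies that have sign $+1$ at it to all those that have sign $-1$, and it orders copies of equal sign as in $G$. Replacing copies by their originals \emph{projects} a matching of $G'$ to a matching of $G$.

\begin{lemma}[\cite{Kav14,CK18}]\label{lem:project}
The projection $M$ of a stable matching $N$ of $G'$ is popular. A witness is obtained by letting $\alpha_u$ be the sign at $u$ of its edge in $N$, or $0$ if $u$ is unmatched.
\end{lemma}

\begin{proof}
We only have to check~\eqref{eq:witness} for an edge $e=uv\notin M$. This is clear if $\alpha_u\ge\vote_u(e)$ and $\alpha_v\ge\vote_v(e)$. Otherwise, say, $\vote_u(e)=1$ and $\alpha_u\le0$. Then $u$ prefers even the copy of $e$ with sign $-1$ at $u$ to its situation in $N$. That copy has sign $+1$ at $v$ and does not block $N$, so $\alpha_v=1$ and $\vote_v(e)=-1$. Hence $\wt_M(e)=0\le\alpha_u+\alpha_v$. \qed
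\end{proof}

\section{Finding an unstable popular matching}\label{sec:unstable}

\begin{pr}
\textsf{Input:} A marriage instance $G$.\\
\textsf{Decide:} Whether some popular matching of $G$ has a blocking edge.
\end{pr}

We first show that it suffices to search among the stable matchings of $G'$.

\begin{lemma}\label{lem:truncate}
If an edge $e$ blocks a popular matching $M$ of $G$, then $e$ blocks the projection of some stable matching of $G'$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a witness of $M$. Put $\sigma_u=1$ if $\alpha_u=1$ and $\sigma_u=-1$ otherwise, so that $\sigma_u\le\alpha_u\le\sigma_u+1$. For $u\in V(M)$, let $t(u)$ be the copy of $u$'s edge in $M$ that has sign $\sigma_u$ at $u$. Obtain $H$ from $G'$ by deleting, for each $u\in V(M)$, the copies that $u$ ranks below $t(u)$.

\begin{new-claim}\label{cl:best}
If $uv\in M$, then $t(u)$ lies in $H$ and is the best edge of $v$ in $H$.
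\end{new-claim}

The sign of $t(u)$ at $v$ is $-\sigma_u\ge-\alpha_u=\alpha_v\ge\sigma_v$, so $t(u)$ is not deleted. The vertices $u$ and $v$ rank the two copies of $uv$ oppositely, so if $v$ prefers the other copy, that copy is deleted. Now suppose that $v$ prefers to $t(u)$ a copy $f\in H$ of an edge $vw\notin M$. Let $\tau$ be the sign of $f$ at $v$. Either $f$ has a larger sign at $v$ than $t(u)$ has, or the signs agree and $\vote_v(vw)=1$. In both cases
\[\tau+\vote_v(vw)\ \ge\ -\sigma_u+1\ \ge\ \alpha_v+1.\]
If $w\in V(M)$, then $w$ prefers $f$ to $t(w)$, and the same reasoning gives
\[-\tau+\vote_w(vw)\ \ge\ \sigma_w+1\ \ge\ \alpha_w.\]
This also holds if $w\notin V(M)$, as then $\vote_w(vw)=1$ and $\sigma_w+1=\alpha_w=0$. The sum of the two inequalities contradicts~\eqref{eq:witness}, which proves the claim.

Let $N$ be any stable matching of $H$. Every $u\in V(M)$ is matched in $N$, since otherwise $t(u)$ would block $N$ by Claim~\ref{cl:best}. So $u$ gets an edge at least as good as $t(u)$. Hence no deleted copy blocks $N$, and $N$ is stable in $G'$.

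Finally, let $u$ be an end of $e$. By~\eqref{eq:witness} we have $\alpha_u=1$, so $u$ has a partner $v$ in $M$ with $\alpha_v=-1$. Then $t(u)=t(v)$ is both the best and the worst edge of $v$ in $H$, so it belongs to $N$. Thus both ends of $e$ keep their partners, and $e$ blocks the projection of $N$. \qed
\end{proof}

The search itself uses the following known procedure.

\begin{lemma}[cf.\ \cite{DFFS03,FIM07}]\label{lem:forbid}
Given a set $F$ of edges of $G'$, in $O(m)$ time one can find a stable matching of $G'$ that avoids $F$, or conclude that there is none. Every man weakly prefers the matching found to any stable matching that avoids $F$.
\end{lemma}

\begin{proof}
As in the Gale--Shapley algorithm, a man with no proposal currently held proposes along his best untried edge, if he has one. A woman holds a proposal only while it lies outside $F$ and is the best she has ever received, counting proposals in $F$. She rejects all others. Each edge is tried at most once, so this takes $O(m)$ time. Let $N$ consist of the proposals held at the end.

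Say that the run \emph{succeeds} if every woman who received a proposal holds one. Then $N$ is stable: any edge that a man prefers to his situation in $N$ was tried, so its other end holds a better one.

It remains to show that the run succeeds if some stable matching $S$ avoids $F$. As long as no edge of $S$ has been rejected, a proposal outside $S$ is one that the man prefers to his situation in $S$. By stability, the woman who receives it has a better edge in $S$. Therefore no edge of $S$ is ever rejected. It follows that every man does at least as well in $N$ as in $S$, and that every woman who receives a proposal is matched in $S$. There are thus at most $|S|\le|N|$ such women, and so each of them holds a proposal. \qed
\end{proof}

\paragraph{The algorithm.}
For $e\in E$, let $F_e$ consist of both copies of $e$ and both copies of every edge that an end of $e$ prefers to $e$. A matching of $G'$ avoids $F_e$ exactly when $e$ blocks its projection. Apply Lemma~\ref{lem:forbid} to each of the $m$ sets $F_e$. If some run succeeds, the projection of its output is unstable, and it is popular by Lemma~\ref{lem:project}. If none succeeds, all popular matchings are stable by Lemma~\ref{lem:truncate}. The total time is $O(m^2)$, which proves Theorem~\ref{thm:main}(a).

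\section{Finding a non-dominant popular matching}\label{sec:nondominant}

\begin{pr}\label{pr:nondom}
\textsf{Input:} A marriage instance $G$.\\
\textsf{Decide:} Whether some popular matching of $G$ fails to be dominant.
\end{pr}

Theorem~\ref{thm:main}(b) is equivalent to the following statement.

\begin{theorem}\label{thm:hard}
Problem~\ref{pr:nondom} is NP-complete.
\end{theorem}

A certificate for the answer ``yes'' consists of a matching $M$, a witness of $M$, and a larger matching $N$ with $\Delta(N,M)\ge0$. So the problem is in NP. For hardness, we turn a 3SAT formula $\phi$ into an instance $G$ in which an augmenting path has to pick a value for each variable and then a literal from each clause.

\subsection{The instance and its preference lists}

A \emph{switch} is a 4-cycle $\langle x,y,x',y'\rangle$ labeled by a literal; see Fig.~\ref{fig:switch}. A \emph{layer} is a set of switches. The graph $G$ consists of two \emph{chains}, each built on a sequence of layers.
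\begin{itemize}
\item Chain 1 has a layer for each variable $X$, with two switches labeled $X$ and $\neg X$.
\item Chain 2 has a layer for each clause, with one switch for each literal of the clause.
\end{itemize}
Chain $j$ has four further vertices $s_j,p_j,q_j,z_j$, the edge $p_jq_j$, and the following edges, called \emph{links}:
\begin{itemize}
\item from $s_j$ to $p_j$, and from $q_j$ to every $x$ of the first layer;
\item from every $y$ of a layer to every $x$ of the next layer;
\item from every $y$ of the last layer to $z_j$.
\end{itemize}
We join the chains by the edge $z_1z_2$. We also add a \emph{consistency edge} between the $x$-vertices of any two switches that lie in different chains and have complementary labels.

The graph is bipartite: let $A$ consist of $s_1,q_1$ and all $y,y'$ of chain~1, together with $p_2,z_2$ and all $x,x'$ of chain~2. In the preference lists below, dots stand for the remaining neighbors in any order.
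\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
x:\ y'\succ\cdots\succ y & y:\ x\succ x'\succ\cdots & x':\ y\succ y' & y':\ x'\succ x\\[3pt]
p_j:\ q_j\succ s_j & q_j:\ p_j\succ\cdots & z_1:\ \cdots\succ z_2 & z_2:\ \cdots\succ z_1
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt}]
\node[v,label=below left:$x$] (x) at (0,0) {};
\node[v,label=below right:$y$] (y) at (2,0) {};
\node[v,label=right:$x'$] (xx) at (2,-1.3) {};
\node[v,label=left:$y'$] (yy) at (0,-1.3) {};
\draw[very thick] (x)--(y) (xx)--(yy);
\draw[very thick,dotted] (x)--(yy) (y)--(xx);
\draw (x)--(-1.4,0) node[left] {links};
\draw (y)--(3.4,0) node[right] {links};
\draw[dashed] (x)--(0,0.7) node[above] {consistency edges};
\end{tikzpicture}
\caption{A switch. It is \emph{on} when matched by the thick solid edges and \emph{off} when matched by the dotted edges.}
\label{fig:switch}
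\end{figure}

A \emph{setting} is a matching that consists of $p_1q_1$, $p_2q_2$, $z_1z_2$ and, from each switch, either $xy,x'y'$ (the switch is \emph{on}) or $xy',x'y$ (it is \emph{off}). It leaves exactly $s_1$ and $s_2$ unmatched. In a setting, $x$ votes $+1$ on the edges leaving its switch if the switch is on, and $-1$ if it is off. On links, $y,p_j,q_j$ always vote $-1$, and $s_j,z_j$ always vote $+1$. The weights with respect to a setting are therefore as follows.
\begin{enumerate}
\item[(i)] A link at an $x$-vertex has weight $0$ if the switch of $x$ is on, and $-2$ if it is off.
\item[(ii)] A consistency edge has weight $2$, $0$, or $-2$ according as two, one, or none of its switches are on.
\item[(iii)] All other edges have weight $0$. (Within a switch, this holds because each vertex of the cycle $\langle x,y,x',y'\rangle$ prefers its predecessor to its successor.)
\end{enumerate}

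\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{lemma}\label{lem:setting}
Every popular matching $M$ of $G$ is a setting.
\end{lemma}

\begin{proof}
Let $S$ be the setting with all switches off. No edge has positive weight under $\wt_S$, and $\Delta(M,S)\ge0$. By~\eqref{eq:delta}, $M$ covers $V(S)$ and contains no edge $e$ with $\wt_S(e)=-2$. By (i) and~(ii), no edge of $M$ leaves a switch at $x$. So in every switch, $x$ and $x'$ are matched to $y$ and $y'$ in some order. This leaves only $p_j$ for $q_j$, and only $z_2$ for $z_1$. \qed
\end{proof}

\begin{lemma}\label{lem:yes}
If $\phi$ is satisfiable, then $G$ has a stable, hence popular, matching that is not dominant.
\end{lemma}

\begin{proof}
Fix a satisfying assignment and choose in each layer one switch whose label is true. Let $M$ be the setting in which exactly these switches are on. No two of them have complementary labels, so $M$ is stable by (i)--(iii).

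Let $P_j$ be the path that starts with $s_j,p_j,q_j$, passes through the edge $xy$ of each chosen switch of chain $j$, and ends at $z_j$. Together with $z_1z_2$, the paths $P_1$ and $P_2$ form an $M$-augmenting path whose links all have weight $0$. Augmenting gives a perfect matching $N$, and $\Delta(N,M)=0$ by~\eqref{eq:delta}. So $M$ is not dominant. \qed
\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has a popular matching $M$ that is not dominant, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\alpha$ be a witness of $M$, and let $N$ be a larger matching with $\Delta(N,M)\ge0$. By Lemma~\ref{lem:setting}, $M$ is a setting. So $N$ is perfect, and $M\cup N$ contains an alternating path $P$ from $s_1$ to $s_2$. By Theorem~\ref{thm:witness}, each edge $uv$ of $P$ satisfies $\alpha_u+\alpha_v=\wt_M(uv)$, which is even. Since $\alpha_{s_1}=0$, it follows that $\alpha$ vanishes on $P$ and that all edges of $P$ have weight $0$.

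Arrange the vertices in a row of blocks:
\[
\{s_1\},\ \{p_1,q_1\},\ \underbrace{\text{layers of chain 1}}_{\text{first to last}},\ \{z_1,z_2\},\ \underbrace{\text{layers of chain 2}}_{\text{last to first}},\ \{p_2,q_2\},\ \{s_2\}.
\]
Only links and consistency edges run between blocks, and links join consecutive blocks. Starting at $s_1\in A$, the path $P$ traverses each edge outside $M$ from $A$ to $B$. So it can use a consistency edge only from chain~2 to chain~1, that is, backwards. To reach $s_2$, it must therefore use a link between every two consecutive blocks.

In particular, we can select in each layer a switch whose $x$-vertex is an end of a link of $P$. This link has weight $0$, so the switch is on by~(i). Moreover, $\alpha_x=0$. A consistency edge between two selected switches would have weight $2$ by~(ii), contrary to~\eqref{eq:witness}, so there is none.

Make the labels selected in chain~1 true. This assigns a value to each variable. The literal selected from a clause is not the complement of any of these labels, so it is true as well. \qed
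\end{proof}

The instance is constructed in polynomial time, so Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:hard}. The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Stable and max-size popular matchings}

The matching in Lemma~\ref{lem:yes} is stable, and by Lemma~\ref{lem:setting} all popular matchings of our instance have the same size. So the same reduction gives two more results of~\cite{CFKP}.

\begin{corollary}
It is NP-hard to decide whether some stable matching is not dominant. The same is true with ``max-size popular'' in place of ``stable''.
\end{corollary}

\section{A faster algorithm}\label{sec:faster}

The $m$ runs in Section~\ref{sec:unstable} can share their work. We use two classical facts~\cite{GI89}, whose proofs are unaffected by parallel edges.
\begin{itemize}
\item All stable matchings cover the same vertices.
\item If $N_1$ and $N_2$ are stable, then giving each man the worse of his two edges yields a stable matching $N_1\vee N_2$, in which each woman has the better of hers. In particular, if all men weakly prefer $N_1$ to $N_2$, then all women weakly prefer $N_2$ to $N_1$.
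\end{itemize}

For a woman $b$, let $N_b$ be the output of Lemma~\ref{lem:forbid} when $F$ consists of the copies with sign $-1$ at $b$. For an edge $e=ab$ with $a\in A$, let $e^+$ be its copy with sign $+1$ at $a$. Let $N_e$ be the output when $F$ consists of $e^+$ and the copies that $a$ prefers to $e^+$.

\begin{lemma}\label{lem:join}
If $e=ab$ blocks the projection of a stable matching $N$ of $G'$, then $N_b$ and $N_e$ exist, and $e$ blocks the projection of $J=N_b\vee N_e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:project} and~\eqref{eq:witness}, both $a$ and $b$ are matched with sign $+1$ in $N$. So $N$ avoids both sets $F$, and $N_b$ and $N_e$ exist. All men weakly prefer each of them to $N$, and hence weakly prefer $J$ to $N$. Writing $N(u)$ for the edge of $N$ at $u$, we get
\[
N(a)\preceq_a J(a)\preceq_a N_e(a)\prec_a e^+
\qquad\text{and}\qquad
N_b(b)\preceq_b J(b)\preceq_b N(b).
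\]
The first and last terms on the left have sign $+1$ at $a$, and those on the right have sign $+1$ at $b$. So the same holds for all terms, and these comparisons remain valid after projection. Since $b$ prefers $e$ to the projection of $N(b)$, both $a$ and $b$ prefer $e$ to their edges in the projection of $J$. \qed
\end{proof}

Compute and store all matchings $N_b$, in $O(nm)$ time. Then fix a man $a$ and let $e$ move down his list. At each step the set $F$ that defines $N_e$ gains the single copy $e^+$. Rather than restarting the procedure of Lemma~\ref{lem:forbid}, we reject $e^+$ if it is currently held and resume. The proof of that lemma still applies, because each rejected proposal lies in the current $F$ or is worse than another proposal to the same woman. We detect success in constant time by maintaining the number of women who have received a proposal but hold none. So all runs for $a$ take $O(m)$ time in total.

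Whether $e=ab$ blocks the projection of $N_b\vee N_e$ depends only on the edges of $N_b$ and $N_e$ at $a$ and $b$, and so can be checked in constant time. We output the first projection that passes this check. Lemmas~\ref{lem:project}, \ref{lem:truncate}, and~\ref{lem:join} now give the following.

\begin{theorem}
In $O(nm)$ time one can find an unstable popular matching of a marriage instance or conclude that there is none.
\end{theorem}

\subsubsection*{Conclusions and an open problem.}
Both halves of the dichotomy follow from the witness inequality~\eqref{eq:witness}. In one it tells us where to cut the preference lists, and in the other it keeps the choices along an augmenting path consistent. We do not know whether an unstable popular matching can be found in linear time.

\end{document}
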